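# Serre's inequality on Hermitian varieties: a proof of the conjectures of Edoukou and of Edoukou–Ling–Xing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of rational points on a degree $d$ hypersurface section of a non-degenerate Hermitian variety in $\mathbb P^n(\mathbb F_{q^2})$, and all sections attaining it. The result holds for every prime power $q$, for all $d\le q^2$ when $n\ge5$, and for all $d\le q^2-q$ when $n=4$. The range $d\le q$ proves Edoukou's conjecture on Hermitian threefolds and the minimum weight conjecture of Edoukou, Ling and Xing.

## 1. Introduction

Let $q$ be a prime power and $Q=q^2$. Points, subspaces and forms are defined over $\mathbb F_Q$. Put
$$H=x_0^{q+1}+\dots+x_n^{q+1},\qquad U_n=\{P\in\mathbb P^n(\mathbb F_Q):H(P)=0\},\qquad u_n=|U_n|.$$
How many zeros can a form $F$ of degree $d$, not divisible by $H$, have on $U_n$? Equivalently, what is the minimum distance of the functional code $C_d(U_n)$? The question is non-trivial only for $d\le Q$, since $x_0^Qx_1-x_0x_1^Q$ vanishes at every point. For projective space in place of $U_n$, the answer is Serre's inequality [Se, So].

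Edoukou [E] conjectured that the maximum is $d(q^5+q^2)+q^3+1$ for $n=4$ and $d\le q$. Edoukou, Ling and Xing [ELX, Conjecture 2(ii)] conjectured the following for all $n\ge3$ and $d\le q$. The maximum is attained exactly by unions of $d$ hyperplanes through a non-degenerate subspace of codimension two, all tangent if $n$ is odd and all non-tangent if $n$ is even.

**Previous results.** The case $d=1$ is classical [BC]. The case $n=3$, $d\le q$ is Sørensen's conjecture, proved by Beelen, Datta and Homma [BDH]. For $n\ge4$ the conjecture was known in two further degrees:

* $d=2$, by Edoukou [E] for $n=4$, by Hallez and Storme [HS] for $n$ bounded in terms of $q$, and by Bartoli, De Boeck, Fanali and Storme [BBFS] for all $n$;
* $d=3$ with $q\ge7$, by Datta and Manna [DM] for $n=4$ and by Manna [M1] for all $n$.

The general case is stated as a conjecture in the recent paper [M2]. For $n\ge4$ and $d>q$, I know of exact results only when $F$ is itself a Hermitian form [EHRS].

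**New results.** For a form of degree $d$ we always write $e=Q+1-d$. For $2\le d\le Q$ define
$$\delta_n(d)=\begin{cases}\min\{(d-1)(q-1),\ e\}& n\text{ odd},\\ \min\{d+q-1,\ e(q-1)\}& n\text{ even},\ d<Q,\\ q& n\text{ even},\ d=Q.\end{cases}$$

**Main Theorem.** *Let $n\ge5$ and $2\le d\le Q$, or let $n=4$ and $2\le d\le Q-q$. A form $F$ of degree $d$ that is not divisible by $H$ has at most*
$$u_n-e\,q^{2n-3}+\delta_n(d)\,q^{n-2}$$
*zeros on $U_n$. Equality holds if and only if $F\equiv\lambda_1\cdots\lambda_d \pmod H$, where the $\lambda_i$ define distinct hyperplanes through a subspace $\Pi$ of codimension two, and one of the following holds.*

1. *$n$ is odd, $\Pi$ is non-degenerate, and $\min\{d,q+1\}$ of the hyperplanes are tangent.*
2. *$n$ is even, $d<Q$, $\Pi$ is non-degenerate, and $\min\{d,Q-q\}$ of the hyperplanes are non-tangent.*
3. *$n$ is even, $d=Q$ or $(q,d)=(2,3)$, the radical of $\Pi$ is a point, and all the hyperplanes are non-tangent.*

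Thus $C_d(U_n)$ has minimum distance $eq^{2n-3}-\delta_n(d)q^{n-2}$. In degree $d\le q$, congruence modulo $H$ is equality. Together with [BDH] for $n=3$, this gives:

**Corollary.** *Both conjectures above are true. For $n\ge3$ and $2\le d\le q$ the maximum is*
$$u_{n-2}+d(q^{2n-3}+q^{n-2})\quad(n\text{ even}),\qquad u_{n-2}+d(q^{2n-3}+q^{n-1}-q^{n-2})\quad(n\text{ odd}).$$

Some restriction on $d$ is necessary when $n=4$. For $q=2$, the cubic $x_0x_1x_2$ is non-zero at only $54$ points of $U_4$, whereas the formula would give $56$. For $n=4$ and $d>Q-q$, Proposition 5.2 determines the maximum to within $eq^2$, and exactly when $d=Q$. We do not treat $n=3$ with $d>q$.

**Method.** We count zeros along the lines of $U_n$. Such a count is used in [ELX] and [DM, Proposition 4.1] when $V(F)$ contains none of these lines. The main new point is that the excess from lines inside $V(F)$ is cancelled, point by point and up to a small error, by the lines tangent to $V(F)$. The cancellation fails only when $V(F)$ contains a linear section of $U_n$ of codimension at most two. We then use the pencil of hyperplanes through such a section, as in [DM, Proposition 4.2], together with a bound on multiplicities along a line.

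## 2. Preliminaries

### Standard facts

See [BC, HT] for the geometry used here. Put $\varepsilon=(-1)^n$, and let $\perp$ be the Hermitian polarity. Let $C_k\subset\mathbb P^{k+1}$ be the cone over $U_k$ with a point as vertex.

A tangent hyperplane $P^\perp$, with $P\in U_n$, meets $U_n$ in a copy of $C_{n-2}$. Every other hyperplane meets it in a copy of $U_{n-1}$. A line contained in $U_n$ is *isotropic*. Each point of $U_n$ lies on
$$t:=u_{n-2}$$
isotropic lines. Hermitian forms of rank at least $3$ are absolutely irreducible. Hence, for $n\ge4$, the ideal $(\lambda,H)$ is prime for every linear form $\lambda\neq0$.

A subspace of codimension two has *type* $0$, $1$ or $2$ according as its radical is empty, a point or a line. Of the $Q+1$ hyperplanes through it, respectively $q+1$, $1$ or $Q+1$ are tangent.

The *generators* (maximal subspaces) of $U_k$ have dimension $r=\lfloor (k-1)/2\rfloor$, and every point lies on equally many. Their number is $\prod_{i=0}^{r}(q^{2i+1}+1)$ for $k$ odd and $\prod_{i=1}^{r+1}(q^{2i+1}+1)$ for $k$ even. Put $o_k=q^k+1$ for $k$ odd and $o_k=q^{k+1}+1$ for $k$ even. Then
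$$u_k=o_k(1+Q+\dots+Q^r),\qquad o_kQ^r>q^{2k-1}.\tag{1}$$

A *non-zero* of a form is a point at which it does not vanish. We use two cases of the formula for the minimum distance of projective Reed–Muller codes [Se, So, GL]. Let $1\le j\le Q$, and consider a form on $\mathbb P^r(\mathbb F_Q)$ with at least one non-zero.

* **(S1)** If its degree is $j$ and $r\ge1$, it has at least $(Q+1-j)Q^{r-1}$ non-zeros.
* **(S2)** If its degree is $Q-1+j$ and $r\ge2$, it has at least $(Q+1-j)Q^{r-2}$ non-zeros.

Let $w(F)$ be the number of non-zeros of $F$ on $U_n$, and define the rational number $\delta(F)$ by
$$w(F)=e\,q^{2n-3}-\delta(F)\,q^{n-2}.$$
The inequality in the Main Theorem says that $\delta(F)\le\delta_n(d)$.

### Products of linear forms

For a subspace $A\subset\mathbb P^n$, let $i(A)$ be $\dim A$ plus the vector space dimension of its radical, so that $i(A)\le n$. The standard point count is
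$$|A\cap U_n|=\frac{q^{2\dim A+1}-1-(q-1)(-q)^{i(A)}}{Q-1}.$$
If $A$ is a hyperplane of $B$ and $\dim B=m$, it follows that
$$|(B\setminus A)\cap U_n|=q^{2m-1}+D,\qquad D=\frac{(-q)^{i(A)}-(-q)^{i(B)}}{q+1}.\tag{2}$$
Here $i(B)-i(A)\in\{0,1,2\}$. So $D$ is $0$, or $(-q)^i$ with $i\le n-1$, or $(1-q)(-q)^i$ with $i\le n-2$. In all cases
$$-q^{n-1}\le\varepsilon D\le q^{n-2}.\tag{3}$$
When $B$ is a hyperplane of $\mathbb P^n$, the values of $D$ are as follows.

| type of $A$ | $B$ tangent | $B$ non-tangent |
|---|---|---|
| 0 | $-\varepsilon(q-1)q^{n-2}$ | $\varepsilon q^{n-2}$ |
| 1 | $-\varepsilon q^{n-1}$ | $0$ |
| 2 | $0$ | does not occur |

A *pencil product* is a product of $k\ge2$ linear forms defining distinct hyperplanes through one subspace of codimension two, its *base*.

**Lemma 2.1.** *Let $2\le k\le Q$.*

(a) *A linear form $\lambda$ has $\delta(\lambda)=0$ if its hyperplane is tangent, and $\delta(\lambda)=\varepsilon q$ otherwise.*

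(b) *A pencil product of degree $k$ with $a$ tangent factors has $\delta$ equal to*
$$\varepsilon\big(k-1-q(a-1)\big),\qquad \varepsilon q(1-a),\qquad 0$$
*for a base of type $0,1,2$ respectively. The largest value is $\delta_n(k)$, attained exactly in cases 1–3 of the Main Theorem.*

(c) *If $n\ge5$, every other product of $k$ non-zero linear forms has $\delta\le0$.*

*Proof.* Part (a) is (2) with $B=\mathbb P^n$. For (b), sum the table over the $Q+1-k$ hyperplanes of the pencil that are not factors. In type $0$, the best choice is $a=\min\{k,q+1\}$ for $n$ odd and $a=\max\{0,k-Q+q\}$ for $n$ even. The other types give a positive value only for type $1$, $n$ even and $a=0$, when the value is $q$. Comparing these values proves (b).

For (c), note that for any form $\Lambda$ and linear form $\lambda$,
$$\delta(\Lambda\lambda)-\delta(\Lambda)=\big(\#\{P\in U_n:\lambda(P)=0,\ \Lambda(P)\ne0\}-q^{2n-3}\big)/q^{n-2}.\tag{4}$$
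Suppose first that the factors are pairwise non-proportional, with $\lambda_1,\lambda_2,\lambda_3$ independent. By (b), $\delta(\lambda_1\lambda_2)\le q+\varepsilon$. For each $i\ge3$ there is $j<i$ with $\lambda_1,\lambda_j,\lambda_i$ independent. By (2) and (3), at most $q^{2n-3}-q^{2n-5}+q^{n-1}+q^{n-2}$ points of $U_n$ satisfy $\lambda_i=0$ and $\lambda_1\lambda_j\ne0$. So adjoining $\lambda_i$ adds at most $q+1-q^{n-3}<0$ to $\delta$. The final value is at most $2q+1+\varepsilon-q^{n-3}\le0$.

In particular, every product without repeated factors has $\delta\le Q$. A repeated factor lowers $\delta$ by $q^{n-1}$, which completes the proof. ∎

### Local expansions

Let $P\in U_n$ be a zero of $F$. Choose coordinates $(x,z)$ on $P^\perp$ with $P=(1,0)$, and write
$$F|_{P^\perp}=\sum_{j=1}^d x^{d-j}F_j(z),\qquad H|_{P^\perp}=H_P(z).$$
The isotropic lines through $P$ correspond to the points $z$ of $U_{n-2}=\{H_P=0\}$. The *order* of $F$ at $P$ along such a line is the least $j$ with $F_j(z)\ne0$. A line of finite order $j$ contains at least $e+j-1$ non-zeros of $F$. We use the following notation.

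* $m_P\in\{1,\dots,d,\infty\}$ is the least order along an isotropic line through $P$.
* $w_P$ is the number of non-zeros of $F$ on $P^\perp\cap U_n$.
* If $m_P=1$, then $\Pi_P=\{F_1=0\}\subset P^\perp$. It has codimension two in $\mathbb P^n$, and its radical contains $P$.

Call $P$ **full** if $m_P=\infty$. Call it **flat** if $m_P=1$ and $F$ vanishes on $\Pi_P\cap U_n$.

## 3. A first lower bound

Let $k\ge3$ and $r=\lfloor(k-1)/2\rfloor$. Put $\kappa_k=1$ for $k$ odd and $\kappa_k=q+1$ for $k$ even, so that $\kappa_k/o_k\le1/(q^3+1)$. Define
$$c_k(d)=Q^{r-1}(o_k-\kappa_kd)=q^{2k-3}-E_k(d),$$
where
$$E_k(d)=\begin{cases}(d-1)q^{k-3}&k\text{ odd},\\ \big((d-1)(q+1)+q\big)q^{k-4}&k\text{ even}.\end{cases}$$

The next lemma uses intersection theory to bound the number of members of a covering family inside a divisor, an idea of Hansen [Ha]. The auxiliary variety comes from the Deligne–Lusztig theory of the unitary group.

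**Lemma 3.1.** *Let $k\ge3$, and let $F$ be a form of degree $1\le d\le Q$ on $\mathbb P^k$, not divisible by $H$. Then $V(F)$ contains at most a fraction $d\kappa_k/o_k$ of the generators, and $F$ has at least $e\,c_k(d)>0$ non-zeros on $U_k$.*

*Proof.* Put $\nu=k-r-1$, so that $\nu\le r+1$. Over $\overline{\mathbb F}_q$, let $Y$ be the scheme defined by
$$H_i=\sum_j x_j^{q^{2i+1}+1}=0\qquad(0\le i<\nu).$$
Every generator lies in $Y$, because it is spanned by rational, pairwise orthogonal, isotropic vectors.

The Jacobian matrix at $x$ has rank less than $\nu$ exactly when the Frobenius images $x,x^{(Q)},\dots,x^{(Q^{\nu-1})}$ are dependent. Their span is then Frobenius-stable, so $x$ lies in one of the finitely many rational subspaces of dimension at most $\nu-2\le r-1$.

Every component of $Y$ has dimension at least $r+1$. Therefore $Y$ is a complete intersection of dimension $r+1$, non-singular in codimension one. It is connected and normal, hence integral, and its homogeneous ideal is generated by the $H_i$.

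Since $d<q^3+1$ and $H_0\nmid F$, the form $F$ does not vanish on $Y$. By Bézout's theorem, $V(F)$ contains at most $d\deg Y$ generators. The total number of generators is $(o_k/\kappa_k)\deg Y$, which proves the first claim.

By (1), the number of non-zeros on $U_k$ is $o_k$ times the average number on a generator. The second claim now follows from (S1). ∎

**Lemma 3.2.** *Let $k\ge3$. A form of degree $1\le d\le Q$ that is not divisible by the equation of $C_k$ has at least $eQc_k(d)$ non-zeros on $C_k$. If it vanishes at the vertex, and $m$ is its least order there along a line of the cone, then it has at least $eQc_k(m)$ non-zeros.*

*Proof.* Suppose the form vanishes at the vertex. By Lemma 3.1, $m$ is finite and at least $(Q+1-m)c_k(m)$ lines have order $m$. Each contains at least $e+m-1$ non-zeros, and
$$(e+m-1)(Q+1-m)=eQ+(m-1)(d-m)\ge eQ.$$
Also $c_k(m)\ge c_k(d)$.

Suppose it does not vanish at the vertex. By (S1), the join of the vertex with any generator of $U_k$ contains at least $eQ^r-1$ further non-zeros. Averaging gives at least $o_k(eQ^r-1)$ non-zeros. This is at least $eQc_k(d)$, because $ed\kappa_kQ^r\ge\kappa_kQ^{r+1}\ge o_k$. ∎

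## 4. Two local tools

In this section $n\ge4$, and $F$ has degree $2\le d\le Q$.

### Tangent lines compensate for contained lines

We treat two situations together:

* $F=G$, with $\mathcal A=U_n$ and $b=Q+1$;
* $F=\lambda G$ with $\lambda$ linear, $\mathcal A=U_n\setminus V(\lambda)$ and $b=Q$.

Assume $g=\deg G\ge2$. In both situations $e=b-g$, and an isotropic line that meets $\mathcal A$ meets it in $b$ points. Put $\beta=e/b$.

Let $P\in\mathcal A$ be a zero of $F$. Give an isotropic line through $P$ the *charge* $j-1$ if it has finite order $j$ at $P$, and the charge $-\beta$ if it lies in $V(F)$. Let $\gamma_P$ be the total charge at $P$.

On each of the $t|\mathcal A|/b$ isotropic lines meeting $\mathcal A$, the sum of $1+\text{charge}$ over its zeros in $\mathcal A$ is at most $g$. Hence $\sum_P(t+\gamma_P)\le gt|\mathcal A|/b$, that is,
$$w(F)\ge\frac{e|\mathcal A|}{b}+\frac1t\sum_P\gamma_P.\tag{5}$$
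If all $\gamma_P\ge-\eta$, where $0\le\eta<t$, there are at most $gt|\mathcal A|/(b(t-\eta))$ zeros in $\mathcal A$. Thus
$$w(F)\ge\frac{|\mathcal A|}{b}\Big(e-\frac{g\eta}{t-\eta}\Big).\tag{6}$$

**Lemma 4.1.** *Let $P\in\mathcal A$ be a zero that is neither full nor flat. If $n=4$, assume also that $m_P\ge2$.*

(a) *If $g\ne q$, then $\gamma_P\ge0$.*

(b) *If $g=q$, then $\gamma_P\ge-e$. If moreover $b=Q$ or $n=4$, then $\gamma_P\ge-\beta$.*

*Proof.* Let $T\subset U_{n-2}$ be the set of directions of order at least $2$, and put $\tau=|T|$. If $m_P\ge2$, then $T=U_{n-2}$. Otherwise $T$ is a copy of $U_{n-3}$ or $C_{n-4}$.

Let $j$ be the least order occurring in $T$, so that $2\le j\le g$. Let $s>0$ be the number of non-zeros of $F_j$ on $T$. Then
$$\gamma_P\ge(j-1)s-\beta(\tau-s).\tag{7}$$
Since $\beta\le(Q+1-j)/(Q+1)$, we have $\gamma_P\ge0$ as soon as
$$jQs\ge(Q+1-j)\tau.\tag{8}$$

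*Case 1: $T$ is $U_k$ or $C_k$ with $k\ge3$.* By (1), $\tau$ is at most $\frac43o_kQ^r$ or $\frac43o_kQ^{r+1}$ respectively. Lemmas 3.1 and 3.2 give
$$\frac{jQs}{(Q+1-j)\tau}\ge\frac34\,j\Big(1-\frac j{q^3+1}\Big)\ge\frac34\cdot\frac{14}9>1,$$
since the middle expression increases on $2\le j\le Q$. So (8) holds.

The remaining sets are $C_1,U_2\subset\mathbb P^2$ and $C_2\subset\mathbb P^3$. Write $\mathbb P^k$ for the ambient space and $H_T$ for the equation of $T$.

*Case 2: $j\ge q+1$.* The function $F_j\cdot(1-H_T^{q-1})$ equals $F_j$ on $T$ and vanishes elsewhere. As $z_i^Q=z_i$ on $\mathbb F_Q$, it is represented by a form of degree $Q-1+j$. By (S2), $s\ge(Q+1-j)Q^{k-2}$. So (8) holds whenever $\tau\le jQ^{k-1}$. The three values of $\tau$ are $q^3+Q+1$, $q^3+1$ and $q^5+Q+1$. This leaves only $T=C_1$ with $j=q+1$.

In that case, let $m\ge0$ be the least order of $F_j$ at the vertex along the $q+1$ lines of $C_1$. If $m\le q$, then $s\ge(Q-q-1+m)(q+1-m)\ge Q-1$, since the two factors are positive integers with sum $Q$. If $m=q+1$, then $s\ge Q$. Either way (8) holds.

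*Case 3: $j\le q$.* By Bézout's theorem, a non-zero form of degree $m\le q$ vanishes on at most a fraction $m/(q+1)$ of $U_1$ or of $U_2$. Put $\sigma=\tau/(q+1)$ if $T=U_2$, and $\sigma=(\tau-1)/(q+1)$ if $T$ is a cone. Then
$$Q-q+1\le\sigma\le Q(Q-q+1).$$

We claim that $s\ge(q+1-j)\sigma$. This is clear for $U_2$. For a cone, let $m\ge0$ be the least order of $F_j$ at the vertex along its lines. Then
$$s\ge(Q-j+m)(q+1-m)\,\sigma/Q\ge(q+1-j)\sigma,$$
because $(Q-j+m)(q+1-m)-Q(q+1-j)=(j-m)(Q-q-1+m)\ge0$.

Now (7) gives
$$\gamma_P\ge\sigma\big[(j-1)(q+1-j)-\beta j\big]-\beta,\tag{9}$$
and the last term can be omitted when $T=U_2$.

If $j<q$, the bracket is at least $j(1-\beta)\ge4/(Q+1)$, so $\gamma_P\ge0$. If $j=q$, the bracket equals $qg/b-1$, and there are three possibilities.

* If $g>q$, the bracket is at least $(q-1)/(Q+1)$, while $\beta\le q(q-1)/(Q+1)$. So $\gamma_P\ge0$.
* If $g=q$ and $b=Q$, the bracket is $0$. So $\gamma_P\ge-\beta$.
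* If $g=q$ and $b=Q+1$, then $e=Q-q+1$ and $\gamma_P\ge-(\sigma+e)/(Q+1)\ge-e$. When $n=4$ we have $T=U_2$ and $\sigma=e$, so $\gamma_P\ge-\sigma/(Q+1)=-\beta$. ∎

### Multiplicities along a line

For a zero $R$ of $F$, let $\mu_R$ be the least $j$ such that $H_R\nmid F_j$ in the expansion at $R$, or $\infty$ if there is none. We have $\mu_R=m_R$ if $n\ge5$, by Lemma 3.1. The same holds if $n=4$ and $d\le Q-q$, by Bézout's theorem on $U_2$.

Let $\ell\subset V(F)$ be an isotropic line. Choose coordinates with
$$H=x_0^qy_0+x_0y_0^q+x_1^qy_1+x_1y_1^q+\sum z_i^{q+1},\qquad\ell=\{y=z=0\},\qquad \ell^\perp=\{y=0\}.$$
Write
$$F\equiv y_0\psi_0(x)+y_1\psi_1(x)+\sum z_i\phi_i(x)\pmod{(y,z)^2}.$$
Call $\ell$ **regular** if some $\phi_i\ne0$, that is, if $F|_{\ell^\perp}$ does not vanish doubly along $\ell$.

**Lemma 4.2.** *Let $\ell\subset V(F)$ be an isotropic line.*

(a) *If $\ell$ is regular, then $\sum_{R\in\ell}(\mu_R-1)\le d-1$.*

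(b) *If some $P\in\ell$ has $m_P=1$ and $\Pi_P\ne\ell^\perp$, then $\ell$ is regular.*

(c) *If some $P\in\ell$ has $m_P=1$ and $\Pi_P=\ell^\perp$, and $\mu_R$ is finite for all $R\in\ell$, then $\sum_{R\in\ell}(\mu_R-1)\le q^3-1$.*

*Proof.* Put $\psi=x_0^q\psi_1-x_1^q\psi_0$, a binary form of degree $d+q-1$. A substitution $x=Ax'$, $y=(A^{(q)})^{-T}y'$ with $A\in \mathrm{GL}_2(\mathbb F_Q)$ preserves $H$. It leaves the $\phi_i$ unchanged as forms on $\ell$, and multiplies $\psi$ by a non-zero scalar. So, to study a point $R\in\ell$, we may assume that it is $(x_0:x_1)=(1:0)$.

Then $R^\perp=\{y_0=0\}$ and $H_R\equiv x_1^qy_1\pmod{(y_1,z)^2}$. For $j<\mu_R$, the form $F_j$ is a multiple of $H_R$. It therefore has no term $x_1^{j-1}z_i$, and if $j\le q$ it has no term $x_1^{j-1}y_1$. Hence
$$\operatorname{ord}_R\phi_i\ge\mu_R-1,\qquad\operatorname{ord}_R\psi\ge\min\{\mu_R-1,q\}.$$
The first inequality proves (a). Moreover $F_1=\psi(R)y_1+\sum\phi_i(R)z_i$. This proves (b), and shows that $\psi\ne0$ in (c).

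In (c) we therefore have $\sum\min\{\mu_R-1,q\}\le Q+q-1$. The number $a$ of points with $\mu_R-1\ge q$ is at most $q$. Since each $\mu_R\le Q$,
$$\sum(\mu_R-1)\le a(Q-1)+(Q+q-1-aq)\le q^3-1.\qquad∎$$

## 5. The Hermitian threefold

Let $n=4$, so that $t=q^3+1$ and $u_4=(Q+1)(q^5+1)$. We apply (5) and (6) with $\mathcal A=U_4$.

For an isotropic line $\ell$, the hyperplanes $R^\perp$ with $R\in\ell$ form a pencil. Its base $\ell^\perp$ meets $U_4$ only in $\ell$. Hence
$$w(F)=\sum_{R\in\ell}w_R\qquad\text{if }\ell\subset V(F).\tag{10}$$
Suppose $\ell$ is regular, and put $j_R=\mu_R-1$. Then $\sum j_R\le d-1$, and Bézout's theorem on $U_2$ gives
$$w_R\ge(e+j_R)\big(t-(j_R+1)(q+1)\big)=e(q^3-q)-(q+1)\,j_R\,(j_R+q+1-d).\tag{11}$$

If there is no regular line, Lemma 4.2(b) shows that a zero with $m_P=1$ lies on at most one isotropic line of $V(F)$. Together with Lemma 4.1, this gives:
$$\text{if no line is regular, then }\gamma_P\ge-\beta\text{ at every zero that is not full.}\tag{12}$$

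**Proposition 5.1.** *The Main Theorem holds for $n=4$.*

*Proof.* Here $2\le d\le Q-q$ and $\delta_4(d)=d+q-1$.

*Step 1: if there is a full point $P$, then $\delta(F)\le d-1$.*

Let $\lambda$ define $P^\perp$. Since $\mu_P=m_P=\infty$, we can write $F\equiv\lambda^aG\pmod H$ with $a\ge1$ and $G\notin(\lambda,H)$. Put $g=\deg G\le d-1$. As $g\le Q-q$, there is an isotropic line $\ell\ni P$ on which $G$ is not identically zero.

For $R\in\ell\setminus\{P\}$, let $j=j(R)\ge0$ be the least order of $G$ at $R$ along an isotropic line. Then $\sum j(R)\le g$. Of the $q^3$ isotropic lines through $R$ other than $\ell$, at least $q^3-j(q+1)$ have order $j$ for $G$. On these lines $\lambda$ vanishes only at $R$. So
$$w_R\ge(Q-g+j)\big(q^3-j(q+1)\big)\ge(Q-g)q^3-jQ.$$
By (10), $w(F)\ge(Q-g)q^5-gQ\ge eq^5-(d-1)Q$.

*Step 2: if there is no full point and no regular line, then $\delta(F)<d$.*

By (12) and (6) with $\eta=1$, we have $w(F)\ge(q^5+1)(e-d/q^3)>eq^5-dQ$.

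*Step 3: if there is a regular line, then $\delta(F)\le d+q-1$.*

For $0\le j\le d-1$ we have $j(j+q+1-d)\le qj$, with equality only for $j=0$ and $j=d-1$. So (10) and (11) give
$$w(F)\ge(Q+1)e(q^3-q)-q(q+1)(d-1)=eq^5-(d+q-1)Q.$$
This proves the inequality of the theorem.

*Step 4: local structure in the case of equality.*

Suppose $\delta(F)=d+q-1$. Then a regular line exists, and Step 3 is sharp for every regular line. So each regular line has exactly one point $R$ with $m_R=d$, which we call its *apex*. Its other points $P$ have $m_P=1$. Equality holds in (11) at all its points.

At a non-apex point $P$ we have $w_P=e(q^3-q)$. So $F_1$ has $q+1$ zeros on $U_2$, and the corresponding lines lie in $V(F)$. Thus $P$ lies on exactly $q+1$ isotropic lines of $V(F)$, namely those in the plane $\Pi_P$. They are regular by Lemma 4.2(b).

At an apex $R$, an isotropic line through $R$ that contains a second zero lies in $V(F)$. Equality in (11) says that $F_d$ meets the Hermitian curve in $d(q+1)$ distinct rational points, hence transversally. Take the coordinates of Lemma 4.2 for one of the corresponding lines. The tangent to the curve is $y_1=0$, so transversality says that $x_1^{d-1}z_1$ occurs in $F_d$. Thus $R$ lies on exactly $d(q+1)$ isotropic lines of $V(F)$, all regular.

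*Step 5: the set $\mathcal C$ of apexes contains a plane Hermitian curve.*

Distinct apexes $R_1,R_2$ are not orthogonal, since otherwise $R_1R_2$ would be a regular line with two apexes. Let $R$ be any of the $q+1$ points of $U_4$ on $R_1R_2$.

Each regular line through $R_1$ meets $R_2^\perp$ in a non-apex point $P$. The line $PR_2$ is isotropic and contains two zeros, so it lies in $V(F)$. Hence $\Pi_P$ contains $R_1$, $R_2$ and $R$, and $PR$ is regular. The points $P$ lie in $(R_1R_2)^\perp$ and $R$ does not, so these $d(q+1)>q+1$ lines $PR$ are distinct. Therefore $R$ is an apex. We have shown that a line through two points of $\mathcal C$ has all its $q+1$ points of $U_4$ in $\mathcal C$.

Take two non-apex points $P,P'$ of a regular line $\ell$. The planes $\Pi_P$ and $\Pi_{P'}$ have different radicals, so they meet exactly in $\ell$. Each contains an apex off $\ell$. These two apexes and the apex of $\ell$ span a plane $\pi$. Joining one of the three to the $q+1$ apexes on the line through the other two gives $|\mathcal C\cap\pi|\ge Q+q+1$.

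A degenerate plane meets $U_4$ in at most $q+1$ lines, so it cannot contain this many pairwise non-orthogonal points. Hence $\pi\cap U_4$ is a non-degenerate Hermitian curve. Each of its points lies on $Q$ secants, one of which must contain two apexes. So $\pi\cap U_4\subset\mathcal C$.

*Step 6: factorisation.*

Fix $R\in\pi\cap U_4$ and a regular line $\ell$ through $R$. Let $\Sigma$ be the hyperplane spanned by $\pi$ and $\ell$.

Suppose $\Sigma=P^\perp$ with $P\in U_4$. Then $P\in\ell\setminus\pi$, and the $q^3+1$ lines joining $P$ to $\pi\cap U_4$ lie in $V(F)$. This contradicts Step 4, so $\Sigma$ is non-tangent.

Every isotropic line of $\Sigma$ meets $\pi$ in an apex. So it lies in $V(F)$ if it meets $\ell\setminus\{R\}$. These lines cover $(\Sigma\cap U_4)\setminus R^\perp$. Every isotropic line of $\Sigma$ not through $R$ therefore has at least $Q>d$ zeros. Hence $F$ vanishes on $\Sigma\cap U_4$. By Lemma 3.1, $F\in(\lambda_\Sigma,H)$, where $\lambda_\Sigma$ defines $\Sigma$.

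Each such $\Sigma$ contains $q+1$ of the $d(q+1)$ regular lines through $R$, so there are $d$ such hyperplanes. The ideals $(\lambda_\Sigma,H)$ are prime, so $F$ is congruent to a scalar multiple of $\prod\lambda_\Sigma$. This is case 2 of the theorem. The converse is Lemma 2.1(b). ∎

For $n=5$ we need a bound on $U_4$ that holds in every degree.

**Proposition 5.2.** *If $n=4$, $1\le d\le Q$ and $H\nmid F$, then $w(F)\ge e(q^5-q^3)$.*

*Proof.* For $d\le Q-q+1$ this follows from Lemma 3.1. So let $d\ge Q-q+2$, which implies $d\ge2q$.

Suppose there is a regular line. Since $2(d-q)>d-1$, at most one of its points has $j_R\ge d-q$. By (11), each of the others has $w_R\ge e(q^3-q)$. Now (10) gives the claim.

Suppose there is no regular line. Let $B$ be the set of full points, and let $L$ be the number of isotropic lines in $V(F)$. By Lemma 3.1, $L\le Q(q+1)t$.

Fix $P\in B$. Each other full point in $P^\perp$ lies on $q^3$ isotropic lines of $V(F)$ that meet $P^\perp$ only in that point. So, summing over the isotropic lines through $P$,
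$$\sum_{\ell\ni P}|\ell\cap B|\le t+\frac{L-t}{q^3}\le\theta t,\qquad\text{where }\theta=\frac{2q^3+Q-1}{q^3}.$$
By Cauchy–Schwarz, $\sum_{\ell\ni P}|\ell\cap B|^{-1}\ge t/\theta$. Summing over $P\in B$ gives $L\ge|B|t/\theta$. Hence $q^3|B|\le Q(q+1)(2q^3+Q-1)$, and
$$(Q+1)t^2-u_4-q^3|B|\ \ge\ q^5(q-2)(q^2+q+1)-q^4+3q^3+q^2\ >\ 0.$$
A full point has $\gamma_P=-\beta t$. So (5) and (12) give
$$w(F)\ge e(q^5+1)-\frac{e\,(u_4+q^3|B|)}{(Q+1)t}\ge e(q^5+1-t)=e(q^5-q^3).\qquad∎$$

## 6. The case $n\ge5$

Say that a form $G$ *has no linear factor* if $G\notin(\lambda,H)$ for every linear form $\lambda$.

**Proposition 6.1.** *Let $n\ge5$, and let $G$ be a form of degree $g\ge2$ with no linear factor.*

(a) *If $g\le Q$, then $\delta(G)\le0$.*

(b) *If $g\le Q-1$ and $\lambda\neq0$ is linear, then $\delta(\lambda G)<1+\frac{Q-g}{Q}\max\{\delta(\lambda),0\}$.*

*Proof.* Let $F$ be $G$ or $\lambda G$, with the notation of Section 4. The ideals $(\lambda',H)$ are prime. So on any hyperplane that meets $\mathcal A$, the restriction of $F$ is not divisible by that of $H$. In particular, by Lemma 3.2, no point of $\mathcal A$ is full.

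We first show that $\delta(F)\le0$ if $\mathcal A$ contains a flat point $P$.

*Case 1: $P$ is flat and $\Pi_P$ has type 1.* Then $F_1$ defines a non-tangent hyperplane for $U_{n-2}$, so Lemma 2.1(a) gives
$$w_P\ge e(q^{2n-5}-\varepsilon q^{n-3}).$$
The other $Q$ hyperplanes through $\Pi_P$ are non-tangent. Each contains at least
$$e(q^{2n-5}-q^{2n-7}+\varepsilon q^{n-5})$$
non-zeros of $F$ on $U_n$. For $n=5$ this follows from Proposition 5.2. For $n\ge6$ it follows from Lemma 3.1, because $E_{n-1}(d)+q^{n-5}\le q^{n-1}\le q^{2n-7}$.

Since $F$ vanishes on $\Pi_P\cap U_n$, these sets of non-zeros are disjoint. Adding gives $w(F)\ge eq^{2n-3}$.

*Case 2: $P$ is flat and $\Pi_P$ has type 2.* Then $\Pi_P=\ell^\perp$ for an isotropic line $\ell\ni P$. The hyperplanes through $\Pi_P$ are the $R^\perp$ with $R\in\ell$. They all contain $P$, so every $m_R$ is finite. By Lemma 3.2,
$$w(F)=\sum_{R\in\ell}w_R\ge eQ\Big((Q+1)q^{2n-7}-\sum_{R\in\ell}E_{n-2}(m_R)\Big).$$
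By Lemma 4.2(c), the last sum is at most $(q^3-1)q^{n-5}$ for $n$ odd, and at most $(q^4+2q^3-1)q^{n-6}$ for $n$ even. In both cases it is at most $q^{2n-7}$. So again $w(F)\ge eq^{2n-3}$.

*Case 3: $\mathcal A$ has no flat point.* Lemma 4.1 applies to every zero in $\mathcal A$. So (6) holds with $\eta=0$ if $g\ne q$. If $g=q$, it holds with $\eta=e=Q-q+1$ in (a), and with $\eta=(q-1)/q$ in (b).

For (a), we have $t\ge u_3=q(Q^2+Q+1)+(Q-q+1)$. Hence $g\eta/(t-\eta)\le e/(Q^2+Q+1)$. By (1), $u_n>q^{2n-5}(Q^2+Q+1)$. Therefore
$$w(F)\ge\frac{u_n}{Q+1}\cdot\frac{e(Q^2+Q)}{Q^2+Q+1}>eq^{2n-3}.$$

For (b), (1) gives $t>q^{2n-5}+q^{2n-7}$. Hence $|\mathcal A|=w(\lambda)\le q^{2n-1}+q^{n-1}\le Q^2(t-1)$, and
$$w(F)\ge\frac eQ\,w(\lambda)-Q(q-1)>\frac eQ\,w(\lambda)-q^{n-2}.$$
This says that $\delta(F)<1+\frac eQ\delta(\lambda)$, where $e=Q-g$. ∎

**Proof of the Main Theorem for $n\ge5$.** Suppose $\delta(F)\ge\delta_n(d)$, and note that $\delta_n(d)$ is a positive integer. Write $F\equiv\Lambda G\pmod H$, where $\Lambda$ is a product of $k$ linear forms, and $G$ is either constant or of degree $g\ge2$ with no linear factor. If $G$ is constant, Lemma 2.1 gives all the assertions. We assume $g\ge2$ and derive a contradiction.

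*Step 1: $\Lambda$ is a pencil product with $\delta(\Lambda)\ge\delta_n(d)$.*

By Proposition 6.1(a), $k\ge1$. Choose a factor $\lambda$ of $\Lambda$ with $\delta(\lambda)$ maximal. The form $G$ has $w(\lambda)-w(\lambda G)$ zeros on $U_n\setminus V(\lambda)$. So $w(F)\ge w(\Lambda)-w(\lambda)+w(\lambda G)$, that is,
$$\delta(F)\le\delta(\Lambda)-\delta(\lambda)+\delta(\lambda G).\tag{13}$$

Suppose $\delta(\lambda)<0$. Then $n$ is odd and all factors of $\Lambda$ are non-tangent. By (4) and the table, $\delta(\Lambda)\le\delta(\lambda)$. Now (13) and Proposition 6.1(b) give $\delta(F)<1$, a contradiction. Hence $\delta(\lambda)\ge0$, and
$$\delta_n(d)<\delta(\Lambda)+1-\frac gQ\,\delta(\lambda).\tag{14}$$

Suppose $k=1$. Then (14) reads $\delta_n(d)<1+\frac eQ\delta(\lambda)$. This forces $n$ to be even and $\delta_n(d)<1+e/q<q+1$. For even $n$ we have $\delta_n(d)\ge q$, with equality only if $e\le2$. But $e\le2$ gives $1+e/q\le q$, a contradiction.

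So $k\ge2$, and $\delta(\Lambda)>0$ by (14). By Lemma 2.1, $\Lambda$ is a pencil product whose base $\Pi$ has type $0$ or $1$, and $\delta(\Lambda)$ is an integer. Now (14) gives $\delta(\Lambda)\ge\delta_n(d)$.

*Step 2: counting in the pencil.*

Let $\Sigma$ be one of the $Q+1-k$ hyperplanes through $\Pi$ that are not factors of $\Lambda$. Let $\lambda'$ define $\Pi$ inside $\Sigma$. On $\Sigma\cap U_n$, the form $F$ has the same non-zeros as $\lambda'G$, which has degree $g+1$ and is not divisible by $H|_\Sigma$.

By Lemmas 3.1 and 3.2, there are at least $(Q-g)(q^{2n-5}-E_\Sigma)$ such non-zeros. Here $E_\Sigma=E_{n-1}(g+1)$ if $\Sigma$ is non-tangent, and $E_\Sigma=QE_{n-2}(g+1)$ if it is tangent. Since $(Q+1-k)(Q-g)=eQ+(k-1)g$, we obtain the contradiction $\delta(F)\le0$ once we show that
$$(Q-g)\sum_\Sigma E_\Sigma\le(k-1)\,g\,q^{2n-5}.\tag{15}$$
We use $g(q+1)+q\le g(\frac32q+1)$, which holds because $g\ge2$.

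*Let $n$ be even.* A non-tangent $\Sigma$ has $E_\Sigma=gq^{n-4}$. There are at most $q+1$ tangent ones, each with $E_\Sigma\le g(\frac32q+1)q^{n-4}$. So the left side of (15) is at most
$$gq^{n-4}(Q-2)\big(\tfrac52Q+\tfrac32q+1\big).$$
The product of the last two factors is less than $q^5$: it equals $28$ for $q=2$, and it is less than $3q^4$ for $q\ge3$. Since $n\ge6$, we have $q^{n+1}\le q^{2n-5}$, and (15) follows.

*Let $n$ be odd.* As $\delta(\Lambda)>0$, the base has type $0$ and $\Lambda$ has $a\ge2$ tangent factors. Moreover
$$\delta_n(d)\le\delta(\Lambda)=q(a-1)-(k-1)\le(k-1)(q-1)<(d-1)(q-1).$$
So $\delta_n(d)=e$, and therefore $Q-g=e+k-1\le q(k-1)$.

At most $Q-q$ of the hyperplanes $\Sigma$ are non-tangent, each with $E_\Sigma\le g(\frac32q+1)q^{n-5}$. At most $q-1$ are tangent, each with $E_\Sigma=gq^{n-3}$. Hence
$$\sum_\Sigma E_\Sigma\le gq^{n-4}(q-1)\big(\tfrac52q+1\big)<gq^{n-1}.$$
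The left side of (15) is thus less than $(k-1)gq^n\le(k-1)gq^{2n-5}$. This proves (15) and the Main Theorem. ∎
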